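\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=22mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\pair}[1]{\langle K,#1\rangle}
\numberwithin{equation}{section}

\title{The diffusion equation with nonlocal data:\\ arbitrary weights and the exact loss of derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the heat equation on an interval, with the flux given at one end and a weighted average of the solution given in place of a second boundary condition.
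Miller and Smith treated weights of bounded variation that are continuous and nonzero at the free end.
We allow the weight to be any nonzero measure.
We prove that uniqueness always holds, compute the critical H\"older exponent of the data for existence, and extend the contour integral representation to every weight for which this exponent is finite.
Among measurable weights with $1\leq K\leq\Lambda$, the worst exponent is $1/2$ if $\Lambda<e^\pi$, is $3/2$ if $\Lambda=e^\pi$, and is infinite if $\Lambda>e^\pi$.
We also give necessary and sufficient conditions for uniqueness and for well-posedness of evolution equations of any order $n\geq2$ with arbitrary nonlocal conditions.
\end{abstract}

\section{Introduction}

Suppose that a substance diffuses along a tube, that its flux is known at one end, and that a sensor of finite width records its concentration near the other.
The sensor reports an average of the concentration $q$, weighted by its own sensitivity $K$.
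Recovering $q$ from this record is the initial-nonlocal value problem
\begin{subequations}\label{P}
\begin{align}
[\partial_t-\partial_x^2]q(x,t)&=0 & (x,t)&\in(0,1)\times(0,T],\\
q(x,0)&=q_0(x) & x&\in[0,1],\\
q_x(1,t)&=g_1(t) & t&\in(0,T],\\
\pair{q(\cdot,t)}:=\int_{[0,1]}q(x,t)\D K(x)&=g_0(t) & t&\in[0,T].
\end{align}
\end{subequations}
Here $K$ is a nonzero finite complex measure, and an integrable function $K(x)$ is identified with $K(x)\D x$.
The data are continuous.
A \emph{solution} is a function that is continuous on $[0,1]\times[0,T]$ and smooth on $(0,1)\times(0,T]$, and whose derivative $q_x$ extends continuously to $(0,1]\times(0,T]$.
We ask which sensors determine the concentration, and how regular their record must be.

Weights that are constant on their support were studied by Deckert and Maple~\cite{DM} and Cannon~\cite{Can}, and piecewise linear weights by Pelloni and Smith~\cite{PS}.
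For semigroup approaches to particular integral conditions, see~\cite{DMe,MN}.
The closest earlier result is that of Miller and Smith~\cite[theorem~1.1]{MS}.
Using the Fokas transform method, they obtain existence, uniqueness and a contour integral formula when $q_0,g_0,g_1$ have bounded derivatives and
\begin{equation}\label{MShyp}
K\text{ is a function of bounded variation, continuous at }0,\text{ with }K(0)\neq0.
\end{equation}
(Remark~\ref{rmk:class} compares the classes of solutions.)
Under the same hypothesis on $K$, Normatov and Smith~\cite{NS} represent the solution of a corresponding problem for the Airy equation, assuming that it exists.

This paper has three aims.
The first is to replace~\eqref{MShyp} by a necessary and sufficient condition and to find the exact regularity required of $g_0$.
The second is to evaluate the answer for rough weights.
The third is to settle uniqueness and well-posedness for general nonlocal problems.

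Write $s=-\la^2$ and $\Pi=\{\Re s\geq0\}$, and set
\[
\Delta(\la)=\int\cos([1-y]\la)\D K(y),\qquad F(s)=\frac{\Delta(\la)}{\cos\la},\qquad F^*(s)=\max_{|z-s|\leq1}|F(z)|.
\]
Let $Z$ be the set of zeros of $F$ in $\Pi$. Define
\begin{equation}\label{beta}
\beta_0=\limsup_{s\to\infty,\ s\in\Pi}\frac{-\log F^*(s)}{\log|s|},\qquad
\beta_T=\max\left\{\beta_0,\ \limsup_{s\to\infty,\ s\in Z}\frac{T\Re s-\log F^*(s)}{\log|s|}\right\},
\end{equation}
where the last term is omitted if $Z$ is finite.
As $F$ is bounded on and near $\Pi$, we have $\beta_T\in[0,\infty]$.
We write $C^\beta$ for the H\"older spaces, with the usual meaning at integers, and $C_0^\beta$ for the functions on $[0,T]$ whose zero extension to $(-\infty,T]$ is of class $C^\beta$.
Finally, for $a\geq0$ and $R>1$, let
\[
\Omega_{a,R}=\{s:\Re s>a\log|s|,\ |s|>R^2\},\qquad D^\pm_{a,R}=\{\la\in\C^\pm:-\la^2\in\Omega_{a,R}\}.
\]

\begin{thm}\label{thm:main}
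Let $K$ be any nonzero finite complex measure on $[0,1]$, and let $T>0$.
\begin{enumerate}
\item[(a)] Problem~\eqref{P} has at most one solution.
\item[(b)] Let $\beta>\beta_T$ and $2\beta\notin\mathbb Z$. Suppose that $q_0\in C^{2\beta}$, $g_0\in C^\beta$, $g_1\in C^{\max\{\beta-1/2,0\}}$, and that
\[
g_0^{(j)}(0)=\pair{q_0^{(2j)}}\quad(0\leq j<\beta),\qquad g_1^{(j)}(0)=q_0^{(2j+1)}(1)\quad(0\leq j<\beta-\tfrac12).
\]
Then a solution exists, and $\|q\|_\infty$ is at most a constant times the sum of the norms of the data.
\item[(c)] If $0\leq\beta<\beta_T$, there is $g_0\in C_0^\beta$ for which the problem with $q_0=0$, $g_1=0$ has no solution. If $\beta_T=\infty$, there is such a $g_0$ in $C_0^\infty$.
\item[(d)] The exponent $\beta_T$ is finite if and only if, for some $N$, $a$ and $R$,
\begin{equation}\label{L}
\left|\int e^{-y\sqrt s}\D K(y)\right|\geq|s|^{-N}\qquad\text{for all }s\in\Omega_{a,R}.
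\end{equation}
If $\beta_T<1$, one may take $a=0$.
When~\eqref{L} holds and $R$ is large enough, every solution satisfies, for $0<x<1$ and $0<t\leq\tau\leq T$,
\begin{multline}\label{formula}
2\pi q(x,t)=\int_\R e^{i\la x-\la^2t}\hat q_0(\la)\D\la-\int_{\partial D_{a,R}^+}e^{i\la x-\la^2t}\frac{\zeta^+(\la;q_0)+H(\la)}{\Delta(\la)}\D\la\\
-\int_{\partial D_{a,R}^-}e^{i\la x-\la^2t}\frac{e^{-i\la}\zeta^-(\la;q_0)+H(\la)}{\Delta(\la)}\D\la.
\end{multline}
The boundaries are positively oriented, $\hat\phi(\la)=\int_0^1e^{-i\la z}\phi(z)\D z$, and
\begin{align*}
\zeta^-(\la;\phi)&=i\int\!\!\int_y^1\sin([z-y]\la)\phi(z)\D z\D K(y), &
\zeta^+(\la;\phi)&=\Delta(\la)\hat\phi(\la)+e^{-i\la}\zeta^-(\la;\phi),\\
H(\la)&=i\la e^{-i\la}G_0+G_1\int e^{-i\la y}\D K(y), &
G_j&=\int_0^\tau e^{\la^2u}g_j(u)\D u.
\end{align*}
\end{enumerate}
\end{thm}

For $a=0$, equation~\eqref{formula} is the formula of~\cite{MS}.
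Condition~\eqref{L} does not involve $T$, and it depends only on the restriction of $K$ to an arbitrarily small neighbourhood of $0$.
The theorem makes no assertion at $\beta=\beta_T$.

\begin{thm}\label{thm:weights}
\begin{enumerate}
\item[(a)] If $x^{-\alpha}K([0,x])\to A\neq0$ as $x\to0^+$, where $\alpha\geq0$, then $\beta_T=\alpha/2$.
\item[(b)] Suppose that, on some interval $[0,\delta)$, $K$ is an integrable function with
\[
0<K(y)\leq\Lambda K(x)\qquad(0<x<y<\delta).
\]
Then $\beta_T\leq1/2$ if $\Lambda<e^\pi$, and $\beta_T\leq3/2$ if $\Lambda=e^\pi$.
\item[(c)] For each $\Lambda\geq e^\pi$ there is a measurable function $K$, taking only the values $1$ and $\Lambda$, for which $\beta_T=3/2$ if $\Lambda=e^\pi$ and $\beta_T=\infty$ if $\Lambda>e^\pi$.
\end{enumerate}
\end{thm}

Hypothesis~\eqref{MShyp} falls under part~(a) with $\alpha=1$.
The next result therefore enlarges both the class of weights and the class of data in~\cite{MS}.

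\begin{cor}\label{cor}
Let $K\in L^2(0,1)$ satisfy the hypothesis of theorem~\ref{thm:weights}(a) with $\alpha\leq1$, or that of theorem~\ref{thm:weights}(b) with $\Lambda<e^\pi$.
Let $q_0\in H^1(0,1)$, $g_0\in C^\beta$ and $g_1\in C^{\beta-1/2}$ for some $\beta>1/2$, with $g_0(0)=\pair{q_0}$.
Then problem~\eqref{P} has a unique solution, given by~\eqref{formula} with $a=0$.

In particular, the problem is solvable for every measurable $K$ with $1\leq K\leq\Lambda$ and all Lipschitz data with $g_0(0)=\pair{q_0}$ if and only if $\Lambda<e^\pi$.
\end{cor}

Several ideas used below are classical.
Polynomial bounds on logarithmic regions characterise well-posedness of abstract Cauchy problems by the work of Chazarain~\cite{Cha}, and criterion~\eqref{L} and theorem~\ref{thm:general} adapt that principle.
A loss of regularity growing with $T$ is familiar from~\cite{AEK}.
The uniqueness proof is in the spirit of Lyubich~\cite{Lyu}, and local maxima such as $F^*$ go back to Ehrenpreis~\cite{Ehr}.
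Theorem~\ref{thm:weights}(b) pairs consecutive arches of a sine, as P\'olya~\cite{Pol} did for monotone densities; extremal sign patterns like the one behind part~(c) appear for power series in~\cite{BBBP}.
We have not found formula~\eqref{beta} or the threshold $e^\pi$ in the literature.

\subsubsection*{Layout of paper}

Section~\ref{sec:overview} outlines the method and states two lemmata, whose proofs are in appendix~\ref{sec:app}.
Uniqueness and the representation are proved in section~\ref{sec:unique}, and existence and its failure in section~\ref{sec:exist}.
Section~\ref{sec:weights} contains the proofs of theorem~\ref{thm:weights} and corollary~\ref{cor}.
Section~\ref{sec:general} treats general equations and general nonlocal conditions.

\section{Overview of the method}\label{sec:overview}

We keep the three stages used in~\cite{MS}, but transform in time only, because a continuous solution need not have a flux at $x=0$.
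\begin{description}
\item[Stage 1] Express the time transform of a solution through the data and the unknown function $q(\cdot,\tau)$.
\item[Stage 2] Remove the unknown function. For uniqueness this needs only $\Delta\not\equiv0$. For the representation it needs~\eqref{L}.
\item[Stage 3] Construct solutions by integrating along a contour that encircles each zero of $F$ closely. Exponential test solutions show that the resulting exponent cannot be lowered.
\end{description}

We write $\tilde f(s)=\int_0^\infty e^{-st}f(t)\D t$, and $C,c$ denote positive constants. Put
\[
\Phi(x,s)=\frac{\cosh([1-x]\sqrt s)}{\cosh\sqrt s}=\frac{e^{-x\sqrt s}+e^{-(2-x)\sqrt s}}{1+e^{-2\sqrt s}},\qquad L(s)=\int e^{-y\sqrt s}\D K(y),
\]
so that $F(s)=\pair{\Phi(\cdot,s)}$.
Both $\Phi$ and $F$ are holomorphic and bounded on $\Pi$.
On the set $\Sigma=\{|\arg s|\leq3\pi/4,\ |s|\geq1\}$ we have $\Re\sqrt s\geq|s|^{1/2}/3$, and
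\begin{equation}\label{basic}
|\partial_x^k\Phi(x,s)|\leq C_k|s|^{k/2}e^{-x\Re\sqrt s},\qquad F(s)=L(s)+\Oh(e^{-\Re\sqrt s}).
\end{equation}
Hence $F$ and $L$ are interchangeable in~\eqref{L}, after increasing $N$ and $R$.
Also $\Delta\not\equiv0$. Indeed, its Taylor coefficients are nonzero multiples of $\int(1-y)^{2j}\D K(y)$, and polynomials in $(1-y)^2$ are dense in $C[0,1]$.

The first lemma says that, wherever $F$ is not too small, it behaves like a polynomial of bounded degree.

\begin{lem}\label{lem:local}
Given $N>0$, there are $C$ and $d$ with the following property.
Let $s\in\Pi$, with $r=|s|$ sufficiently large, and suppose that $|F(s')|\geq r^{-N}$ for some $s'$ with $|s'-s|\leq r^{1/4}$. Then:
\begin{enumerate}
\item[(i)] $|F(z)|\leq C(1+|z-s|)^dF^*(s)$ for $|z-s|\leq r^{1/4}$;
\item[(ii)] $F^*(s)\leq C|F(s)|$ if $F$ has no zero in $|z-s|<1$;
\item[(iii)] there is a list of at most $C\log r$ zeros $\rho$ of $F$, including all those in the disc $|z-s|\leq r/20$, such that on this disc
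\[
|F'(z)/F(z)|\leq\sum_\rho|z-\rho|^{-1}+Cr^{-1}\log r.
\]
\end{enumerate}
\end{lem}

If $\beta_0<\infty$, the lemma applies, with a fixed $N$, at every large $s\in\Pi$.

\begin{lem}\label{lem:region}
The exponent $\beta_T$ is finite if and only if~\eqref{L} holds for some $N,a,R$. If $\beta_0<1$, then~\eqref{L} holds with $a=0$.
\end{lem}

\section{Uniqueness}\label{sec:unique}

\subsection{The transformed problem (stage 1)}

Let $q$ be a solution, fix $\tau\in(0,T]$, and put
\[
Q(x,s)=\int_0^\tau e^{-st}q(x,t)\D t,\qquad \phi=q_0-e^{-s\tau}q(\cdot,\tau).
\]
Then $Q(\cdot,s)\in C^2[0,1]$ and
\[
sQ-Q_{xx}=\phi,\qquad Q_x(1,s)=G_1,\qquad\pair{Q(\cdot,s)}=G_0.
\]
To see this, integrate first over $[\epsilon,\tau]$. As $\epsilon\to0$ the transforms converge uniformly, and so, by the differential equation, they converge in $C^2[0,1]$.
Solving this problem gives, wherever $\Delta(\la)\neq0$,
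\begin{equation}\label{Q1}
Q=\int_x^1\frac{\sin([x-z]\la)}{\la}\phi(z)\D z+\left(G_0+\frac{\zeta^-(\la;\phi)}{i\la}\right)\frac{\cos([1-x]\la)}{\Delta(\la)}+\frac{G_1}{\Delta(\la)}\int\frac{\sin([x-y]\la)}{\la}\D K(y).
\end{equation}
Writing the sines and cosines as exponentials, we obtain the equivalent form
\begin{equation}\label{Q2}
2i\la Q=-\int_0^1e^{i\la|x-z|}\phi(z)\D z+e^{i\la x}\frac{\zeta^+(\la;\phi)+H(\la)}{\Delta(\la)}+e^{i\la(1-x)}\frac{\zeta^-(\la;\phi)-e^{-i\la}H(-\la)}{\Delta(\la)}.
\end{equation}

\subsection{Removal of the unknown term (stage 2)}

\begin{proof}[Proof of theorem~\ref{thm:main}(a)]
Let the data vanish, take $\tau=T$, and fix $x$. The function
\[
E(s)=e^{sT}Q(x,s)=\int_0^Te^{s(T-t)}q(x,t)\D t
\]
is entire.
By~\eqref{Q1}, with $e^{sT}\phi=-q(\cdot,T)$, the product $\Delta E$ is an entire function of $s$ of order at most $1/2$. So is $\Delta$, and $\Delta\not\equiv0$.
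If the quotient of two entire functions of order at most $\varrho$ is entire, then it has order at most $\varrho$~\cite[chapter~I]{Lev}.
Thus $E$ has order less than $1$.
It is bounded for $\Re s\leq0$, so the Phragm\'en--Lindel\"of theorem shows that it is bounded on $\Pi$ as well.
Hence $E$ is constant, and $E=0$ because $E(s)\to0$ as $s\to-\infty$.
Therefore $q(x,\cdot)=0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}(d)]
In view of lemma~\ref{lem:region}, only~\eqref{formula} remains to be proved.
Let $\Omega=\Omega_{a,R}$ and $\la=i\sqrt s$. For large $R$ we have $|\Delta(\la)|\geq c|s|^{-N}e^{\Im\la}$ on $\overline\Omega$.
The definition of $\zeta^+$ can be rewritten as
\[
\zeta^+(\la;\phi)=\int\left[\cos([1-y]\la)\int_0^ye^{-i\la z}\phi(z)\D z+e^{-i\la y}\int_y^1\cos([1-z]\la)\phi(z)\D z\right]\D K(y).
\]
It follows that $|\zeta^\pm(\la;\phi)|\leq Ce^{\Im\la}\|\phi\|_\infty$.
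Likewise $|H(\la)|+|e^{-i\la}H(-\la)|\leq C|\la|e^{\Im\la}$.
So both fractions in~\eqref{Q2} are polynomially bounded on $\overline\Omega$.

Let $\psi\in C_c^\infty(0,\tau)$ and $\Psi(s)=\int e^{st}\psi(t)\D t$.
For every $k$ we have $|\Psi(s)|\leq C_k(1+|s|)^{-k}e^{\tau\Re s}$ on $\Pi$.
Since $Q$ is entire and bounded on $\Pi$, Fourier inversion and Cauchy's theorem give
\[
\int\psi(t)q(x,t)\D t=\frac1{2\pi i}\int_{\Re s=1}\Psi Q\D s=\frac1{2\pi i}\int_{\partial\Omega}\Psi Q\D s=-\frac1{2\pi}\int_{\partial D^+_{a,R}}\Psi\cdot2i\la Q\D\la,
\]
with the contours in the $s$-plane directed upwards.

Now substitute~\eqref{Q2}.
The part of $Q$ containing $q(\cdot,\tau)$ is $e^{-s\tau}$ times a function that is holomorphic and polynomially bounded on $\overline\Omega$.
Closing the contour in $\Omega$ shows that it contributes zero, so we may replace $\phi$ by $q_0$.
The first term of~\eqref{Q2} then corresponds to the Laplace transform of the solution of the heat equation on $\R$ whose initial datum is the zero extension of $q_0$. It yields the first integral in~\eqref{formula}.

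For $0<x<1$ the other two terms decay exponentially in $|\la|$, while $e^{st}$ grows at most polynomially on $\partial\Omega$.
We may therefore exchange the integrals in $t$ and $\la$.
In the last term substitute $\la\mapsto-\la$, noting that $\zeta^-$ is odd and $\Delta$ is even.
This proves~\eqref{formula} after integration against $\psi$.
Both sides are continuous in $t\in(0,\tau]$, so it holds pointwise.
\end{proof}

\begin{rmk}\label{rmk:class}
Our class of solutions differs from that in the 2017 preprint of~\cite{MS}, for two reasons.
That class requires $q_t$ to be continuous up to $t=0$ for $0<x<1$, which forces $q_0\in C^2(0,1)$.
It also imposes no control at the corners, without which uniqueness fails: for $K=1$, the function $\sum_{n\geq1}n^2e^{-n^2\pi^2t}\cos(n\pi x)$ solves the homogeneous problem and is singular only at the origin.
The condition $g_0(0)=\pair{q_0}$ is forced by~\eqref{P} in either class.
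\end{rmk}

\section{Existence (stage 3)}\label{sec:exist}

Let $X$ be the space of functions in our class that solve the heat equation with $q(\cdot,0)=0$ and $q_x(1,\cdot)=0$.
By reflection, these are the restrictions of the continuous solutions on $[0,2]\times[0,T]$ that vanish at $t=0$ and are even about $x=1$.
Thus $X$ is a Banach space in the supremum norm, and the maximum principle gives $\|q\|_\infty=\|q(0,\cdot)\|_\infty$ on $X$.

Let $I^\alpha$ denote Riemann--Liouville integration, that is, convolution with $t^{\alpha-1}/\Gamma(\alpha)$.
We use the following continuous inclusions of Hardy and Littlewood~\cite{HL,SKM}, in which $\alpha>0$ and $\beta,\beta'\geq0$:
\begin{equation}\label{HL}
I^\alpha C_0^\beta\subset C_0^{\beta'}\quad(\beta'<\alpha+\beta),\qquad C_0^{\beta'}\subset I^\alpha C_0^0\quad(\beta'>\alpha).
\end{equation}

\subsection{Zero initial and boundary data}

\begin{prop}\label{prop}
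If $\beta'>\beta_T$ and $g_0\in C_0^{\beta'}$, there is $q\in X$ with $\pair q=g_0$ and $\|q\|_\infty\leq C\|g_0\|_{C^{\beta'}}$.
\end{prop}

\begin{proof}
Fix $\epsilon>0$ with $\beta:=\beta_T+2\epsilon<\beta'$, and put $M(s)=(1+s)^{-\beta}/F(s)$.

\emph{The contour.}
Take $R$ large and tile $\Pi$ by closed unit squares with integer vertices.
Call a square \emph{bad} if it meets the disc $|s|\leq R$ or lies at distance less than $1$ from a zero of $F$.
Let $U$ be the union of the other squares, and let $\mathcal C$ be its boundary, directed with $U$ on the right.
As a chain, $\mathcal C$ is the upward imaginary axis plus the positively oriented boundaries of the bad squares.
By lemma~\ref{lem:local}(iii), the shell $2^j\leq|s|<2^{j+1}$ meets $\Oh(j)$ bad squares.
Since $\beta_T<\infty$ and $F^*$ is bounded, $\Re s=\Oh(\log|s|)$ on the large bad squares.

By lemma~\ref{lem:local}(ii) and the definition of $\beta_0$, we have $|M(s)|\leq C|s|^{-\epsilon}$ on $U$. We claim that also
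\begin{equation}\label{Mbound}
|e^{Ts}M(s)|\leq C|s|^{-\epsilon}\qquad(s\in\mathcal C).
\end{equation}
Only large $s$ with $\Re s>4$ need be considered.
Such a point lies on a bad square, hence within distance $3$ of some $\rho\in Z$.
Parts~(i) and~(ii) of the lemma give $F^*(\rho)\leq CF^*(s)\leq C|F(s)|$. By~\eqref{beta},
\[
|e^{Ts}/F(s)|\leq Ce^{T\Re\rho}/F^*(\rho)\leq C|s|^{\beta_T+\epsilon},
\]
which is~\eqref{Mbound}.

\emph{The kernel.}
Let $\mathcal C_j$ consist of the unit edges of $\mathcal C$ whose midpoints lie in the $j$th shell, and put
\[
m_j(t)=\frac1{2\pi i}\int_{\mathcal C_j}e^{st}M(s)\D s\qquad(t\leq T).
\]
There are $\Oh(j)$ edges off the imaginary axis. By~\eqref{Mbound}, they contribute $\Oh(j2^{-j\epsilon})$.
The edges on the axis form $\Oh(j)$ intervals, of total length $\Oh(2^j)$, so they contribute $\Oh(2^j2^{-j\epsilon})$.

We also need a second estimate for these intervals.
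They are covered by a bounded number of discs as in lemma~\ref{lem:local}(iii), and they keep distance at least $1$ from every zero.
Each of the $\Oh(j)$ terms $|s-\rho|^{-1}$ thus has integral $\Oh(j)$ over them.
Hence $|F'/F|$ has integral $\Oh(j^2)$, and $|M'|$ has integral $\Oh(j^22^{-j\epsilon})$.
Integrating by parts on each interval, we find that they contribute $\Oh(j^22^{-j\epsilon}/|t|)$. Altogether,
\begin{equation}\label{kernel}
|m_j(t)|\leq Cj^22^{-j\epsilon}\left(1+\min\{2^j,|t|^{-1}\}\right),\qquad\sum_j\|m_j\|_{L^1(-T-1,T)}\leq C\sum_jj^32^{-j\epsilon}<\infty.
\end{equation}

\emph{The solution.}
For $f\in C_c^\infty(0,T+1)$, the transform $\tilde f$ decays faster than any power on $\Pi$. So
\[
q(x,t)=\frac1{2\pi i}\int_{\mathcal C}e^{st}\tilde f(s)M(s)\Phi(x,s)\D s
\]
is smooth on $[0,1]\times[0,T]$, solves the heat equation, and has $q_x(1,t)=0$.
Closing the contour in $U$ gives $q(\cdot,0)=0$, so $q\in X$.
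Pairing with $K$ cancels the denominator $F$, after which the bad squares contribute nothing:
\[
\pair{q(\cdot,t)}=\frac1{2\pi i}\int_{i\R}e^{st}\tilde f(s)(1+s)^{-\beta}\D s=e^{-t}I^\beta[e^tf](t).
\]
Moreover $q(0,\cdot)=\sum_jm_j*f$. By~\eqref{kernel} and the maximum principle, $\|q\|_\infty\leq C\|f\|_\infty$.

By~\eqref{HL}, we can write $g_0=e^{-t}I^\beta[e^tf]$ with $f\in C_0^0$.
Extend $f$ continuously to $[0,T+1]$, with the same norm and with $f(T+1)=0$, and approximate it uniformly by elements of $C_c^\infty(0,T+1)$.
The corresponding functions $q$ converge in $X$ to the required solution.
\end{proof}

\subsection{General data}\label{ssec:data}

\begin{proof}[Proof of theorem~\ref{thm:main}(b)]
Subtracting the stationary solution $g_1(0)x$, we may assume that $g_1(0)=0$.
Extend $q_0$ to a compactly supported function in $C^{2\beta}(\R)$, taken even about $x=1$ if $\beta<1/2$.
Let $w_1$ be the solution of the heat equation on $\R$ with this initial datum.
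By the standard H\"older estimate~\cite[chapter~IV]{LSU}, $w_1(x,\cdot)$ is bounded in $C^\beta[0,T]$ uniformly in $x$, and $\partial_t^jw_1(x,0)=q_0^{(2j)}(x)$ for $j<\beta$.
If $\beta>1/2$, the same applies to $\partial_xw_1$ with exponent $\beta-1/2$. If $\beta<1/2$, then $\partial_xw_1(1,t)=0$ for $t>0$.
The compatibility conditions therefore give
\[
g_0-\pair{w_1}\in C_0^\beta,\qquad h_1:=g_1-\partial_xw_1(1,\cdot)\in C_0^{\max\{\beta-1/2,0\}}.
\]
The heat potential
\[
w_2(x,t)=\int_0^t\frac{e^{-(1-x)^2/4u}}{\sqrt{\pi u}}\,h_1(t-u)\D u
\]
has zero initial datum and satisfies $\partial_xw_2(1,t)=h_1(t)$.
Its kernel has Laplace transform $s^{-1/2}e^{-(1-x)\sqrt s}$. So $w_2(x,\cdot)$ is the convolution of $I^{1/2}h_1$ with a probability measure on $[0,\infty)$.
By~\eqref{HL}, $\pair{w_2}\in C_0^{\beta'}$ for every $\beta'<\beta$.

Choose $\beta'\in(\beta_T,\beta)$, apply proposition~\ref{prop} to $g_0-\pair{w_1+w_2}$, and add $w_1+w_2$ to the result.
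Each step is bounded in the stated norms.
\end{proof}

\subsection{Failure of existence below the critical exponent}

\begin{proof}[Proof of theorem~\ref{thm:main}(c)]
Suppose that every $g_0\in C_0^\beta$ is equal to $\pair q$ for some $q\in X$.
By uniqueness and the closed graph theorem,
\begin{equation}\label{apriori}
\|q\|_\infty\leq C\|\pair q\|_{C^\beta}\qquad\text{whenever }q\in X\text{ and }\pair q\in C_0^\infty.
\end{equation}
If we suppose this only of every $g_0$ in the Fr\'echet space $C_0^\infty$, we obtain~\eqref{apriori} for some finite $\beta$.
It is therefore enough to show that~\eqref{apriori} implies $\beta_T\leq\beta$.

Let $\gamma$ be smooth and zero for $t\leq0$, with all derivatives of a fixed exponential order. For large $\sigma$,
\[
q(x,t)=\frac1{2\pi i}\int_{\Re z=\sigma}e^{zt}\tilde\gamma(z)\Phi(x,z)\D z
\]
belongs to $X$, with $q(0,\cdot)=\gamma$. The function $\pair q\in C_0^\infty$ is the inverse transform of $\tilde\gamma F$.
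For $z\in\Pi$ we have $\|e^{zt}\|_{C^\beta[0,T]}\leq C(1+|z|)^\beta e^{T\Re z}$. Hence
\begin{equation}\label{test}
|\gamma(T)|\leq Ce^{\sigma T}\int_{\Re z=\sigma}(1+|z|)^\beta|\tilde\gamma(z)F(z)|\,|\mathrm dz|
\end{equation}
for any $\sigma\geq0$ to which the inversion contour for $\tilde\gamma F$ can be moved.

First let $s\in\Pi$ and $r=|s|$. Fix $\chi\in C_c^\infty(0,\infty)$ with $\chi(T)=1$, and take $\gamma=\chi e^{st}$ and $\sigma=\Re s$. Then~\eqref{test} gives
\[
1\leq Cr^\beta\int_\R(1+|\xi|)^\beta|\tilde\chi(i\xi)|\,|F(s+i\xi)|\D\xi.
\]
The range $|\xi|>r^{1/4}$ contributes less than any power of $r^{-1}$.
So $|F(s+i\xi)|\geq cr^{-\beta}$ for some $|\xi|\leq r^{1/4}$, and lemma~\ref{lem:local} applies with $N=\beta+1$.
Inserting part~(i) into the same integral yields
\begin{equation}\label{lower}
F^*(s)\geq cr^{-\beta}\qquad(s\in\Pi,\ r\text{ large}).
\end{equation}
Thus $\beta_0\leq\beta$.

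Now let $s\in Z$ be large. Fix $\epsilon\in(0,T)$ and $\eta\in C_c^\infty(0,\epsilon)$ with $\int\eta=1$, and take $\gamma(t)=e^{st}\int_0^t\eta$. Then
\[
\tilde\gamma(z)F(z)=\tilde\eta(z-s)\frac{F(z)}{z-s},\qquad|\tilde\eta(z-s)|\leq C_ke^{\epsilon\Re s}(1+|z-s|)^{-k}\quad(z\in\Pi).
\]
Because $F(s)=0$ there is no pole, and we may take $\sigma=0$ in~\eqref{test}.
For $|z-s|\leq1$, the quotient $F(z)/(z-s)$ is at most $F^*(s)$ in modulus, by the maximum principle.
For $1\leq|z-s|\leq r^{1/4}$ we use lemma~\ref{lem:local}(i), and elsewhere we use the boundedness of $F$.
Taking $k$ large and using~\eqref{lower}, we obtain
\[
e^{(T-\epsilon)\Re s}\leq C_\epsilon r^\beta\left(F^*(s)+r^{-\beta}\right)\leq C'_\epsilon r^\beta F^*(s).
\]
The choice $\epsilon=T/2$ shows that $\Re s\leq C_1\log r$.
For general $\epsilon$ it follows that
\[
T\Re s-\log F^*(s)\leq(\beta+C_1\epsilon)\log r+\log C'_\epsilon.
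\]
Letting $r\to\infty$ and then $\epsilon\to0$ gives $\beta_T\leq\beta$.
\end{proof}

\section{Particular weights}\label{sec:weights}

Throughout this section, $\mu=\sqrt s=u+iv$.

\begin{proof}[Proof of theorem~\ref{thm:weights}]
(a) By Fubini's theorem and dominated convergence,
\[
L(s)=e^{-\mu}K([0,1])+\mu\int_0^1e^{-\mu y}K([0,y])\D y=A\,\Gamma(\alpha+1)\mu^{-\alpha}(1+o(1))
\]
as $s\to\infty$ in $\Sigma$. By~\eqref{basic}, $F$ has the same asymptotics. So $Z$ is finite and $\beta_T=\alpha/2$.

(b) Replace $K$ by zero on $[\delta,\infty)$. This changes $L$ by $\Oh(e^{-\delta u})$.
Now $K(y)\leq\Lambda K(x)$ for all $0<x<y$, and $K\geq c$ on $(0,\delta/2)$.
Let $\Lambda\leq e^\pi$ and let $s\in\Pi$ be large. By conjugation we may assume that $0\leq v\leq u$.

Suppose first that $v\leq u/4$, and let $k=\inf_{(0,1/u)}K\geq c$.
Then $K\leq\Lambda k$ on $[1/u,\infty)$, and $\cos vx\geq0$ for $x\leq2\pi/u$. Hence
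\[
\Re L(s)\geq\frac ku\left(e^{-1}\cos\tfrac14-\Lambda e^{-2\pi}\right)\geq\frac{3k}{10u}.
\]
Suppose next that $u/4\leq v\leq u$. Pairing each positive arch of $\sin vx$ with the following one gives
\begin{align*}
-\Im L(s)&=\sum_{j\geq0}\int_{2j\pi/v}^{(2j+1)\pi/v}e^{-ux}\sin(vx)\left[K(x)-e^{-\pi u/v}K(x+\pi/v)\right]\D x\\
&\geq\left(1-\Lambda e^{-\pi u/v}\right)\int_0^{\pi/v}e^{-ux}\sin(vx)K(x)\D x\geq\frac cu\left(1-\Lambda e^{-\pi u/v}\right).
\end{align*}
If $\Lambda<e^\pi$, we conclude that
\begin{equation}\label{half}
|F(s)|\geq c|s|^{-1/2}\qquad\text{for all large }s\in\Pi,
\end{equation}
and so $\beta_T\leq1/2$.
If $\Lambda=e^\pi$, then $1-\Lambda e^{-\pi u/v}\geq c(u-v)/u\geq c\Re s/(2|s|)$.
Hence $|F(s)|\geq c|s|^{-3/2}$ for large $s$ with $\Re s\geq1$.
So $F^*(s)\geq c|s|^{-3/2}$ for large $s\in\Pi$, and the large zeros have real part less than $1$. This gives $\beta_T\leq3/2$.

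(c) Write $\Lambda=e^{\pi\theta}$ with $\theta\geq1$.
Let $W$ be the $2\pi$-periodic function equal to $1$ on $(0,\pi]$ and to $\Lambda$ on $(\pi,2\pi]$.
Since $e^{-(\theta+i)\pi}=-1/\Lambda$, the two halves of each period cancel in the integral
\[
\int_0^\infty e^{-(\theta+i)x}W(x)\D x=0.
\]
Set $r_1=1$, $r_{n+1}=e^{2r_n}$ and $x_n=r_n^{-1/2}$, and define $K(x)=W(r_nx)$ on $(x_{n+1},x_n]$.
Let $s_n=r_n^2(\theta+i)^2$. Comparing $K$ with $W(r_nx)$ on $(0,\infty)$, we get
\[
|L(s_n)|\leq\Lambda x_{n+1}+\Lambda\int_{x_n}^\infty e^{-r_nx}\D x\leq2\Lambda e^{-\sqrt{r_n}}.
\]
If $\theta>1$, then $\Re s_n$ is a fixed positive multiple of $|s_n|$. So~\eqref{L} fails and $\beta_T=\infty$.

If $\theta=1$, then $s_n\in i\R$. As $K$ is bounded, $F=\Oh(|s|^{-1/2})$ on $\Sigma$.
Cauchy's estimate gives $F'=\Oh(|s_n|^{-3/2})$ within distance $1$ of $s_n$.
Hence $F^*(s_n)\leq C|s_n|^{-3/2}$ and $\beta_T\geq3/2$. Part~(b) gives equality.
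\end{proof}

\begin{proof}[Proof of corollary~\ref{cor}]
Under either hypothesis~\eqref{half} holds, so $\beta_T\leq1/2$.
We may assume that $\beta<1$ and, as before, that $g_1(0)=0$.
Extend $q_0$ to a compactly supported function $p\in H^1(\R)$, even about $x=1$.
Let $w_1$ and $w_2$ be as in section~\ref{ssec:data}; now $h_1=g_1$.
Proposition~\ref{prop} applies to $g_0-g_0(0)-\pair{w_2}$.
It remains to find $w\in X$ with $\pair w=h$, where $h=\pair{w_1-q_0}$, and to subtract it.

By Plancherel's theorem,
\[
\tilde h(s)=-\int_\R\frac{|\xi|\,\varrho(\xi)}{s(s+\xi^2)}\D\xi,\qquad\varrho(\xi)=\frac{|\xi|\hat p(\xi)\hat K(-\xi)}{2\pi},
\]
where the hats denote Fourier transforms on $\R$. Here $\varrho\in L^1(\R)$, by the Cauchy--Schwarz inequality.
For all $\sigma\geq\sigma_0$, with $\sigma_0$ large, \eqref{half} gives
\[
\int_{\Re s=\sigma}\left|\frac{\tilde h(s)}{F(s)}\right||\mathrm ds|\leq C\int_\R|\varrho(\xi)|\int_\R\frac{|\xi|\D y}{|y|^{1/2}(y^2+\xi^4)^{1/2}}\D\xi\leq C\|\varrho\|_1,
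\]
because the inner integral does not depend on $\xi\neq0$.
So $\tilde h/F$ lies in the Hardy space $H^1$ of the half-plane $\Re s>\sigma_0$. Consequently
\[
w(x,t)=\frac1{2\pi i}\int_{\Re s=\sigma_0+1}e^{st}\Phi(x,s)\frac{\tilde h(s)}{F(s)}\D s
\]
is continuous and vanishes for $t\leq0$. By~\eqref{basic} it belongs to $X$, and $\pair w=h$.
Uniqueness and the formula follow from theorem~\ref{thm:main}.

For the last assertion, a weight with $1\leq K\leq\Lambda$ satisfies the hypothesis of theorem~\ref{thm:weights}(b).
If $\Lambda\geq e^\pi$, the weight in theorem~\ref{thm:weights}(c) admits no solution for some $g_0\in C_0^{5/4}$, by theorem~\ref{thm:main}(c).
\end{proof}

\begin{rmk}
If $K$ is smooth near $0$ and vanishes there to order exactly $j$, then $\beta_T=(j+1)/2$.
If it vanishes to infinite order, and in particular if $0$ is outside its support, then~\eqref{L} fails; uniqueness holds nonetheless.
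For less regular weights the order of vanishing does not decide the matter.
Let $K_1$ be the primitive, with $K_1(0)=0$, of the weight in theorem~\ref{thm:weights}(c) for some $\Lambda>e^\pi$.
It is Lipschitz and increasing, and $x\leq K_1(x)\leq\Lambda x$.
Its transform is $L(s)/\mu+\Oh(e^{-u})$, so $\beta_T=\infty$ for $K_1$.
\end{rmk}

\begin{rmk}
The second term in~\eqref{beta} cannot be dropped.
Fix $b>0$, put $s_n=b\log4^n+4^ni$, and let $B$ be the Blaschke product on $\Re\mu>0$ with zeros $\sqrt{s_n}$.
By the Paley--Wiener theorem, $B(\mu)/(1+\mu)$ is the Laplace transform of a function in $L^2(0,\infty)$. Let $K$ be its restriction to $[0,1]$.
Since the zeros are lacunary, $|B(\sqrt s)|$ is comparable on $\Sigma$ to $\min\{1,\inf_n|s-s_n|/|s|\}$.
By~\eqref{basic} and Rouch\'e's theorem, the large points of $Z$ are $s_n+o(1)$.
Also $F^*(s)\geq c|s|^{-3/2}$, and the two sides are comparable at those points. Hence $\beta_T=3/2+bT$.
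\end{rmk}

\section{General nonlocal problems}\label{sec:general}

Let $\omega$ be a complex polynomial of degree $n\geq2$, and put $P=\omega(-i\partial_x)$.
Let $K_1,\ldots,K_n$ be arbitrary continuous linear functionals on $C^\infty[0,1]$.
We seek $q\in C^\infty([0,1]\times[0,T])$ with
\begin{equation}\label{G}
[\partial_t+P]q=0,\qquad q(\cdot,0)=q_0,\qquad K_jq(\cdot,t)=g_j(t)\quad(j=1,\ldots,n).
\end{equation}
This includes the two-point problems of~\cite{Smi}, the multipoint problems of~\cite{PS}, and the problem with two weights posed in~\cite[section~6]{MS}.
Smooth data are \emph{compatible} if $g_j^{(k)}(0)=K_j(-P)^kq_0$ for all $j$ and $k$.

For large $s$, the roots $\la_1,\ldots,\la_n$ of $\omega(\la)+s=0$ are simple.
Put $x_k=0$ if $\Im\la_k\geq0$ and $x_k=1$ otherwise, and define
\[
e_k(x)=e^{i\la_k(x-x_k)},\qquad\mathcal D(s)=|\det(K_je_k)|.
\]

\begin{thm}\label{thm:general}
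\begin{enumerate}
\item[(a)] Solutions of~\eqref{G} are unique if and only if $\mathcal D\not\equiv0$.
\item[(b)] Problem~\eqref{G} has exactly one solution for all smooth compatible data if and only if $\mathcal D(s)\geq|s|^{-N}$ on $\Omega_{a,R}$ for some $N,a,R$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $l\geq n$ such that every $K_j$ is bounded on $C^l[0,1]$.

(a) Let $y_1,\ldots,y_n$ be the solutions of $(s+P)y=0$ with unit Cauchy data at $x=0$.
They are entire functions of $s$, of order at most $1/n$ in every $C^m$ norm.
The same is true of the solution of $(s+P)y=f$ with zero Cauchy data, for fixed smooth $f$.
Put $A(s)=(K_jy_k)$. Then $\det A\not\equiv0$ if and only if $\mathcal D\not\equiv0$.

Suppose that $\det A\not\equiv0$ and that the data vanish.
The function $E=\int_0^Te^{s(T-t)}q\D t$ satisfies $(s+P)E=-q(\cdot,T)$ and $K_jE=0$.
By Cramer's rule, $E\det A$ has order at most $1/n<1$. The proof of theorem~\ref{thm:main}(a) now gives $q=0$.

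If $\det A\equiv0$, the minors of $A$ provide an entire vector $b(s)\not\equiv0$, of order at most $1/n$, with $Ab=0$. Then
\[
q(x,t)=\frac1{2\pi i}\int_{\Re s=1}e^{st-s^{3/4}}\sum_kb_k(s)y_k(x,s)\D s
\]
is smooth and nonzero, vanishes for $t\leq0$, and satisfies the equation and the homogeneous conditions.
Translating in time so that its support begins at $t=0$ shows that uniqueness fails.

(b) For large $s$, define
\[
Vf(x)=\sum_k\frac i{\omega'(\la_k)}\int_{x_k}^xe^{i\la_k(x-z)}f(z)\D z.
\]
Partial fractions show that $(s+P)Vf=f$.
The exponentials here and in $e_k$ have modulus at most $1$. Hence $\|Vf\|_{C^m}\leq C_m|s|^m\|f\|_{C^m}$ and $\|e_k\|_{C^m}\leq C_m|s|^m$.

Assume the lower bound on $\mathcal D$.
By Borel's lemma, we may subtract from $q$ a smooth function with Taylor series $\sum_kt^k(-P)^kq_0/k!$.
This leaves the problem $[\partial_t+P]q=f$, $q(\cdot,0)=0$, $K_jq=g_j$, with $f$ and $g_j$ vanishing to infinite order at $t=0$.
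Extend these to smooth functions with compact support in $t\geq0$.
For $s\in\Omega_{a,R}$, the problem $(s+P)Q=\tilde f$, $K_jQ=\tilde g_j$ has a unique solution, which is holomorphic in $s$.
Writing $Q=V\tilde f+\sum_kb_ke_k$ and using Cramer's rule, we see that it decays faster than any power of $s$ in every $C^m$ norm.
After a slight increase of $a$ and $R$, the integral $(2\pi i)^{-1}\int_{\partial\Omega_{a,R}}e^{st}Q\D s$, directed upwards, is a smooth solution.
It is unique by~(a).

Conversely, assume unique solvability, and take $q_0=0$ and $g=(g_j)\in(C_0^\infty)^n$.
The closed graph theorem gives $\|q(\cdot,T)\|_{C^l}\leq C\|g\|_{C^M[0,T]}$ for some $M$.
These solutions vanish to infinite order at $t=0$, so they may be delayed in time. Therefore
\[
\|q(\cdot,t)\|_{C^l}\leq C\|g\|_{C^M[0,t]}\qquad(0<t\leq T).
\]
Fix $\eta\in C_c^\infty(0,T/2)$ with $\int\eta=1$.
For large $s\in\Pi$ and $1\leq m\leq n$, take $g_j=\delta_{jm}\eta e^{st}$ and put $Q_m=\int_0^Te^{-st}q\D t$. Then
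\[
\|Q_m\|_{C^l}\leq C|s|^M,\qquad K_jQ_m=\delta_{jm},\qquad\|f_m\|_{C^l}\leq C|s|^Me^{-T\Re s/2},
\]
where $f_m:=(s+P)Q_m=-e^{-sT}q(\cdot,T)$.

The function $Y_m=Q_m-Vf_m$ solves the homogeneous equation, so $Y_m=\sum_kb_{km}e_k$.
With $p_k(\la)=(\omega(\la)+s)/(\la-\la_k)$, we have $b_{km}=[p_k(-i\partial_x)Y_m](x_k)/\omega'(\la_k)$. Thus the $b_{km}$ are polynomially bounded.
If $aT/2>l+M$, then $K_jY_m\to\delta_{jm}$ as $s\to\infty$ in $\Omega_{a,R}$.
Hence $\mathcal D(s)\,|\det(b_{km})|\to1$, which gives the lower bound.
\end{proof}

\begin{rmk}
For the Airy problem of~\cite{NS}, the three functionals are $q(1)$, $q_x(1)$ and $\pair q$.
When $\Re s>0$, one root has $|\arg(-i\la_1)|\leq\pi/6$ and the others lie in $\C^-$. So
\[
\mathcal D(s)=\sqrt3\,|s|^{1/3}\left|\int e^{i\la_1y}\D K(y)\right|+\Oh(e^{-c|s|^{1/3}}).
\]
The problem is therefore uniquely solvable, for smooth compatible data, for every weight in theorem~\ref{thm:weights}(a).
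\end{rmk}

\begin{rmk}
Miller and Smith~\cite[section~3]{MS} ask whether their method meets an obstruction for other equations, and suggest adding a point mass at $0$ to $K$.
Consider $q_t=iq_{xx}$ with the conditions of~\eqref{P}.
Here $s=-i\la^2$, $\Re s=2\Re\la\Im\la$, and $\mathcal D=2|\la\Delta(\la)|e^{-|\Im\la|}$.

Hypothesis~\eqref{MShyp} is not sufficient.
If $K=1$ on $[0,\frac12]$ and $K=4$ on $(\frac12,1]$, then $\la\Delta=\sin(\la/2)(2\cos(\la/2)+3)$.
This has infinitely many zeros with $\Re s\geq c|s|^{1/2}$, so the problem is ill-posed.

The suggested remedy does work.
If $K$ is $\delta_0$ plus a function of bounded variation, then $\Delta=\cos\la+\Oh(|\la|^{-1}e^{|\Im\la|})$.
On $\Omega_{1,R}$ we have $|\Im\la|\geq|\la|^{-1}\log|\la|$, and $|\cos\la|\geq\sinh|\Im\la|$.
So $\mathcal D\geq1$ there for large $R$, and theorem~\ref{thm:general}(b) applies.
\end{rmk}

\appendix
\section{Proofs of lemmata~\ref{lem:local} and~\ref{lem:region}}\label{sec:app}

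\begin{proof}[Proof of lemma~\ref{lem:local}]
After scaling $K$ and increasing $N$, we may assume that $|F|\leq1$ on $\Sigma$.
For large $r$, the disc $|z-s'|\leq r/3$ lies in $\Sigma$.
By Jensen's formula, the number $\nu(\varrho)$ of zeros in $|z-s'|\leq\varrho<r/3$ satisfies
\[
\nu(\varrho)\log\frac r{3\varrho}\leq N\log r.
\]
Thus $\nu(r/6)=\Oh(\log r)$, and $\nu(r^{1/2})\leq d:=\lceil3N\rceil$.

Let $p$ be the monic polynomial whose roots are the zeros of $F$ in $|z-s'|\leq r^{1/2}$, and put $G=F/p$.
On the circle $|z-s'|=r/3$ we have $|p|\geq1$, so $|G|\leq1$ inside it. Also $|G(s')|\geq r^{-N-d/2}$.
Hence $-\log|G|$ is nonnegative and harmonic on $|z-s'|<r^{1/2}$, and is $\Oh(\log r)$ at the centre.
By Harnack's inequality, it varies by $\Oh(r^{-1/4}\log r)$ on $|z-s'|\leq2r^{1/4}$.
So $|F|$ is within a factor $2$ of $|G(s')|\,|p|$ on $|z-s|\leq r^{1/4}$.

It now suffices to prove (i) and (ii) for $p$.
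The first follows from Cauchy's estimates for the Taylor coefficients of $p$ at $s$.
The second holds because $|z-\rho|\leq2|s-\rho|$ whenever $|z-s|\leq1\leq|s-\rho|$.

For (iii) we use Landau's lemma~\cite[section~3.9, lemma~$\alpha$]{Tit}.
It states that if $f$ is holomorphic and $|f(z)/f(z_0)|<e^M$ on $|z-z_0|\leq\varrho$, with $M>1$, then
\[
\left|\frac{f'(z)}{f(z)}-\sum_\rho\frac1{z-\rho}\right|\leq\frac{CM}\varrho\qquad(|z-z_0|\leq\varrho/4),
\]
where the sum is over the zeros in $|z-z_0|\leq\varrho/2$.
Apply it to $F$ with $z_0=s'$, $\varrho=r/3$ and $M=1+N\log r$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:region}]
Suppose that $\beta_T<\infty$.
Since $F^*$ is bounded, the large zeros $\rho\in Z$ satisfy $\Re\rho\leq C\log|\rho|$.
For large $a$ and $R$, every point of $\Omega_{a,R}$ is therefore at distance at least $1$ from all zeros.
Lemma~\ref{lem:local}(ii) and the finiteness of $\beta_0$ give~\eqref{L}.

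Conversely, suppose that~\eqref{L} holds.
Every large $s\in\Pi$ is within $\Oh(\log|s|)$ of a point of $\Omega_{a,R}$.
So lemma~\ref{lem:local}(i) gives a polynomial lower bound for $F^*(s)$, and $\beta_0<\infty$.
The large zeros satisfy $\Re\rho\leq a\log|\rho|$, whence $\beta_T\leq\beta_0+aT$.

Finally, Cauchy's estimate on $\Sigma$ gives $F'=\Oh(|s|^{-1})$ within distance $1$ of any large $s\in\Pi$.
If $F$ has a zero within that distance, then $F^*(s)\leq C/|s|$.
When $\beta_0<1$, this is impossible for large $s$.
Lemma~\ref{lem:local}(ii) then applies at every large $s\in\Pi$, and gives~\eqref{L} with $a=0$.
\end{proof}

\end{document}
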